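\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathrm N}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Ss}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Low-lying zeros of cubic Hecke $L$-functions]{Low-lying zeros of cubic Hecke $L$-functions:\\ support beyond $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hecke $L$-functions of the cubic residue symbols $(\frac{\cdot}{d})_3$ over $\mathbb Q(\sqrt{-3})$, with $d\equiv 1 \bmod 9$ squarefree. Assuming the Generalized Riemann Hypothesis, we prove the Katz--Sarnak prediction for their $1$-level density when the Fourier transform of the test function is supported in $(-\frac75,\frac75)$, with all lower order terms and a power saving. It follows that at least $\frac27$ of these $L$-functions do not vanish at the central point. The range goes past $\frac43$, where the contribution of cubes overtakes the main term. One part of the prime sum is out of reach of our Type I and Type II estimates. We eliminate it by comparison with a sum of the M\"obius function, which Poisson summation turns into a sum of sextic Gauss sums.
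\end{abstract}

\maketitle

\section{Introduction}

The density conjecture of Katz and Sarnak \cite{KS} predicts that the zeros near the central point in a family of $L$-functions are distributed like the eigenvalues near $1$ of large random matrices. Under the Generalized Riemann Hypothesis (GRH), each extension of the range in which it is known improves the proportion of central values known to be nonzero. For quadratic characters, \"Ozl\"uk and Snyder \cite{OS} reached Fourier support $(-2,2)$ by Poisson summation.

For cubic characters Poisson summation produces cubic Gauss sums, which are not multiplicative, and much less is known. David and G\"ulo\u{g}lu \cite{DG} obtained the support $(-\frac{13}{11},\frac{13}{11})$ under GRH for the family defined below, and deduced that at least $\frac2{13}$ of its central values are nonzero. David, de Faveri, Dunn and Stucky \cite{DDDS} proved unconditionally that at least $14\%$ are nonzero, using mollified moments. Characters of higher order are treated in \cite{DIPP}.

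Let $\omega=e^{2\pi i/3}$, $\OO=\mathbb Z[\omega]$ and $\N x=|x|^2$. An element $c\in\OO$ is \emph{primary} if $c\equiv1\bmod 3$, and we then write $\chi_c=(\frac{\cdot}{c})_3$. Our family is
$$\F:=\{d\in\OO:\ d\equiv 1\bmod 9,\ d\text{ squarefree},\ d\neq1\}.$$
For $d\in \F$, the symbol $\chi_d$ is a primitive Hecke character of conductor $d$. Fix a smooth function $w\geq0$, not identically zero, with compact support in $(0,\infty)$. Put $L:=\log X$ and $W(X):=\sum_{d\in\F}w(\N d/X)$. For a real even Schwartz function $\phi$, the $1$-level density is
$$\D(\phi;X):=\frac1{W(X)}\sum_{d\in\F}w\Big(\frac{\N d}X\Big)\sum_{\gamma_d}\phi\Big(\frac{\gamma_dL}{2\pi}\Big),$$
where $\frac12+i\gamma_d$ runs over the nontrivial zeros of $L(s,\chi_d)$.

\begin{theorem}\label{thm main}
Assume GRH and suppose that $\operatorname{supp}\widehat\phi\subset(-\frac75,\frac75)$. Then
$$\D(\phi;X)=\widehat\phi(0)+O_{w,\phi}\Big(\frac1{\log X}\Big).$$
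\end{theorem}

This is the prediction for unitary symmetry. It is a consequence of Theorem \ref{thm precise}, which includes the lower order terms.

\begin{corollary}\label{cor nonvanishing}
Assume GRH. Then
$$\liminf_{X\to\infty}\frac{\#\{d\in\F:\N d\leq X,\ L(\frac12,\chi_d)\neq0\}}{\#\{d\in\F:\N d\leq X\}}\geq\frac27.$$
\end{corollary}

We use GRH only for Hecke characters of $\mathbb Q(\omega)$ of order dividing $3$. A proof for all Hecke characters of finite order has recently been announced (see \cite[Corollary 21.9]{ERH}), and it would make both statements unconditional. We keep GRH as a hypothesis. The density conjecture for unrestricted support remains open.

The point $\frac43$ has the following significance. To apply Poisson summation, one completes $\F$ to the set of all $d\equiv1\bmod9$. The cubes among these $d$ then contribute about $X^{1/3}P^{1/2}$ to the sum over primes of norm about $P$ in the explicit formula. This exceeds the size of the family when $P>X^{4/3}$. For quadratic characters the squares do the same at $P=X$, and there both the main term and the lower order terms undergo a transition \cite{FPS}. Theorem \ref{thm precise} shows that the cubic family has no such transition.

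We close with an outline of the proof. We decompose the prime sum by a variant of the identities of Linnik and Heath-Brown \cite{HB1}, and prove three estimates.

The first applies when there is a factor of size between $P^{2/7}$ and $P^{3/7}$. As in the work of Heath-Brown \cite{HB2} and of Dunn and Radziwi\l\l{} \cite{DR}, Cauchy's inequality and Poisson summation remove the Gauss sums. We sum the frequencies in one class modulo cubes by a further Poisson summation, as Fiorilli, Parks and S\"odergren \cite{FPS} do for squares. The resulting main term is cancelled by differencing the weights in advance.

The second applies when there is a smooth variable larger than $P^{3/7}$. It combines the functional equation of the cubic Kubota series with Bochner's tube theorem, in the manner of \cite{DGH,Ce}.

These two estimates miss the products of four smooth variables of size near $P^{1/4}$. The same products occur in the decomposition of the M\"obius function, so that, as in Bombieri's asymptotic sieve \cite{Bo}, one further relation determines their contribution. Our third estimate supplies this relation. It rests on the classical fact that the M\"obius function times a cubic Gauss sum is essentially a sextic Gauss sum. The idea of absorbing the M\"obius function into a Gauss sum in this way comes from \cite{OAI}, where it is used to pass from sextic to cubic sums.

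\section{Preliminary results for the family $\F$}

We assume GRH throughout. The letters $h,t,x,y$ range over $\OO$ when they are summed. Other arithmetic variables are primary unless we say otherwise, and $p$ is a primary prime. We write $\widetilde U$ for the Mellin transform of $U$, and $\varphi$ for Euler's function on $\OO$.

\subsection{Gauss sums}

Let $\lambda=1-\omega$ and $\mathcal K=\{\omega^i\lambda^j:0\leq i,j\leq2\}$. We have $\chi_a(b)=\chi_b(a)$ by cubic reciprocity. The functions $c\mapsto\chi_c(\kappa)$, $\kappa\in\mathcal K$, are the nine characters of the group of primary classes modulo $9$. For $h\neq0$, the map $n\mapsto\chi_n(h)$ is a Hecke character, which is principal exactly when $h$ is a cube.

With $\check e(z)=e^{2\pi i(z+\bar z)}$, put
$$g(r,c):=\N c^{-1/2}\sum_{x\bmod c}\chi_c(x)\check e\Big(\frac{rx}c\Big),\qquad g(c):=g(1,c).$$
For $(a,b)=1$ and $(h,c)=1$ we have
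\begin{equation}\label{eq twisted}
g(r,ab)=\chi_a(b)\chi_b(a)g(r,a)g(r,b),\qquad g(hr,c)=\ov\chi_c(h)g(r,c).
\end{equation}
For all primary $a,b,c$ we have
\begin{equation}\label{eq gauss}
|g(c)|=\mu^2(c),\qquad g(ab)=\ov\chi_a(b)g(a)g(b).
\end{equation}
If $p\nmid r$ and $0\leq j\leq2$, then $g(rp^j,p^i)=0$ unless $i\in\{0,j+1\}$, and
\begin{equation}\label{eq local}
g(rp,p^2)=\N p^{1/2}\,\ov{g(r,p)},\qquad g(rp^2,p^3)=-\N p^{1/2}.
\end{equation}

Write $g_3=g$. For odd $c$, define $g_2$ and $g_6$ by replacing $\chi_c$ with the quadratic symbol $\varrho_c$ and with the sextic symbol $\varpi_c=\chi_c\varrho_c$, respectively. They satisfy \eqref{eq twisted} with their own symbols. If $p^j\|r$ and $j\leq4$, then $g_6(r,p^i)=0$ unless $i\in\{0,j+1\}$, and $|g_6(r,p^{j+1})|=\N p^{j/2}$.

For $n\in\{3,6\}$, let $\mathcal C_n$ be the set of primary elements prime to $n$. The \emph{class} of $c\in\mathcal C_n$ is its image modulo $n$-th powers in the completions at the primes dividing $n$. Let $\mathfrak F_n$ be the finite-dimensional space of functions of the class, with the supremum norm.

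\begin{lemma}\label{lem mobius}
There is $\Psi_0\in\mathfrak F_6$ such that $\mu(m)g(m)=\Psi_0(m)\frac m{|m|}g_6(m)$ for all $m\in\mathcal C_6$.
\end{lemma}

\begin{proof}
Both sides vanish unless $m$ is squarefree. On squarefree $m$, the ratio $g(m)g_2(m)/g_6(m)$ is multiplicative by \eqref{eq twisted}. At a prime it equals $J(\chi_p,\varrho_p)/|p|$, and the Jacobi sum is $J(\chi_p,\varrho_p)=\chi_p(4)J(\chi_p,\chi_p)=-\chi_p(4)p$ (see \cite[Chapters 8 and 9]{IR}). Hence the identity holds with $\Psi_0(m)=\chi_m(4)/g_2(m)$. By the reciprocity law for quadratic Gauss sums \cite{We}, $g_2(m)$ depends only on the square classes of $m$ at $2$ and $\lambda$.
\end{proof}

\subsection{The explicit formula and consequences of GRH}

For $d\in\F$, the completed function $\Lambda(s,\chi_d)=(3\N d)^{s/2}(2\pi)^{-s}\Gamma(s)L(s,\chi_d)$ satisfies
\begin{equation}\label{eq FE}
\Lambda(s,\chi_d)=g(d)\Lambda(1-s,\ov\chi_d).
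\end{equation}
The following is therefore a case of \cite[Theorem 5.12]{IK}.

\begin{lemma}[Explicit formula]\label{lem explicit}
If $\widehat\phi$ has compact support and $d\in\F$, then
\begin{multline*}
\sum_{\gamma_d}\phi\Big(\frac{\gamma_dL}{2\pi}\Big)=\frac{\widehat\phi(0)}L\log\frac{3\N d}{4\pi^2}+\frac2L\int_{\mathbb R}\phi(u)\Re\frac{\Gamma'}{\Gamma}\Big(\frac12+\frac{2\pi iu}L\Big)du\\
-\frac2L\Re\sum_{\mathfrak p}\sum_{k\geq1}\frac{\chi_d(\mathfrak p)^k\log\N\mathfrak p}{\N\mathfrak p^{k/2}}\widehat\phi\Big(\frac{k\log\N\mathfrak p}L\Big).
\end{multline*}
\end{lemma}

GRH gives $L(s,\chi)^{\pm1}\ll(\N\mathfrak q(1+|s|))^{\eps}$ for $\chi$ modulo $\mathfrak q$ and $\Re s\geq\frac12+\eps$, away from a possible pole at $s=1$ (see \cite[Theorem 5.19]{IK}). Detecting the congruence $d\equiv1\bmod9$ by characters, we obtain, for some $c_0>0$,
\begin{equation}\label{eq average}
\sum_{d\in\F}w\Big(\frac{\N d}X\Big)\chi_d(n)=1_{n\text{ cube}}\,c_0\widetilde w(1)X\prod_{p\mid n}\Big(1+\frac1{\N p}\Big)^{-1}+O\big(X^{\frac12+\eps}\N n^{\eps}\big).
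\end{equation}

\begin{lemma}\label{lem sieve}
Let $H,T\geq1$, and let $\gamma$ be supported on squarefree $l$ with $\N l\leq T$. Then
$$\sum_{0<\N h\leq H}\Big|\sum_l\gamma(l)\chi_l(h)\Big|^2\ll(HT)^{\eps}\big(H+H^{1/2}T\big)\sum_l|\gamma(l)|^2.$$
\end{lemma}

\begin{proof}
Insert the weight $e^{-\N h/H}$ and expand the square. For $l_1\neq l_2$, the character $\chi_{l_1}\ov\chi_{l_2}$ is either nontrivial on units or a nonprincipal Hecke character. In both cases its sum over $h$ is $\ll H^{1/2}(HT)^{\eps}$.
\end{proof}

An \emph{$\eps$-weight} is a smooth function $U$ supported in $[X^{-\eps},X^{\eps}]$ with $u^kU^{(k)}(u)\ll_kX^{(k+1)\eps}$ for all $k\geq0$. An \emph{$\eps$-sequence} is a function
\begin{equation}\label{eq sequence}
a(n)=\mu^2(2n)\sum_{n=n_1\cdots n_j}\prod_{i=1}^jf_i(n_i)U_i\Big(\frac{\N n_i}{N_i}\Big),
\end{equation}
where $j$ is absolutely bounded, each $f_i$ is $1$ or $\mu$, the $U_i$ are $\eps$-weights and $0<N_i\leq X^2$. Its \emph{length} is $P=N_1\cdots N_j$. We call it \emph{balanced} if $\widetilde U_i(\frac56)=0$ for all $i$. The constants in exponents such as $O(\eps)$ are absolute.

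\begin{lemma}\label{lem GRH}
Let $a$ be an $\eps$-sequence of length $P$, and let $0<\N m,\N h\leq X^{O(1)}$.
\begin{enumerate}
\item[(i)] If $h$ is not a cube, then $\sum_na(mn)\chi_n(h)\ll X^{O(\eps)}(P/\N m)^{1/2}$.
\item[(ii)] If $h$ is a cube and $a$ is balanced, then $\sum_na(mn)\chi_n(h)\varphi(n)\N n^{-7/6}\ll X^{O(\eps)}(P/\N m)^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distributing the primes of $m$ among the variables, rescaling the $N_i$ and replacing $h$ by $hm^3$, we reduce to $m=1$. Mellin inversion leads to the Euler product
$$\prod_{p\nmid2}\Big(1+\vartheta_p\chi_p(h)\sum_if_i(p)\N p^{-s_i}\Big),$$
where $\vartheta_p=1$ in (i) and $\vartheta_p=1-1/\N p$ in (ii). For $\Re s_i\geq\frac12+\eps$, this is $\prod_iL(s_i,\chi)^{\pm1}$ times a holomorphic function of size $O(X^{\eps})$, where $\chi(n)=\chi_n(h)$. Move each contour to $\Re s_i=\frac12+\eps$. In (ii), the pole at $s_i=1$ is cancelled by the factor $\widetilde U_i(s_i-\frac16)$.
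\end{proof}

In this lemma we may also impose a condition $(n,q)=1$, by replacing $h$ with $hq^3$.

\subsection{Passing to the dual sum}

From now on $\eta>0$ is small, $\eps=\eta^2$ and $Y=X^{\eta}$. We write $A\prec B$ for $A\ll X^{O(\eta)}B$. Define
$$\E(a;X):=\sum_{d\in\F}w\Big(\frac{\N d}X\Big)\sum_na(n)\chi_d(n),\qquad\Ss(a;T):=\sum_{0<\N t\leq T}\Big|\sum_na(n)g(n)\ov\chi_n(t)\Big|.$$
For an $\eps$-sequence, Lemma \ref{lem GRH}(i) gives $\E(a;X)\ll X^{1+O(\eps)}P^{1/2}$. Our task is to save a power of $X$ in this bound.

\begin{lemma}\label{lem Poisson}
Let $a$ be an $O(\eps)$-sequence of length $P\in[X^{1/3},X^{3/2}]$. Then
$$\E(a;X)\ll X^{1-\eta/7}P^{1/2}+X^{1+O(\eta)}P^{-1/2}\sup_{a'}\Ss(a';T),$$
where $T=X^{O(\eta)}P/X$ and $a'$ runs over balanced $O(\eta)$-sequences with the same $f_i$ and $N_i$ as $a$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,j\}$, let $a_I$ be obtained from $a$ by replacing $N_i$ with $N_i/Y$ for $i\in I$, and put $X_I=X/Y^{|I|}$. Lemma \ref{lem GRH}(i) gives $\E(a_I;X_I)\ll X^{1+O(\eps)}P^{1/2}Y^{-3|I|/2}$. Hence
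\begin{equation}\label{eq difference}
\E(a;X)=\sum_I(-Y^{4/3})^{|I|}\E(a_I;X_I)+O\big(X^{1-\eta/7}P^{1/2}\big).
\end{equation}
In each term we sum over the non-cubes $d\equiv1\bmod9$ with weight $\mu^2(d)=\sum_{e^2\mid d}\mu(e)$. By Lemma \ref{lem GRH}(i), the terms with $\N e>Y$ fit into the error term.

For squarefree $e$ with $\N e\leq Y$, we now restore the cubes. These are the elements $d=c^3$ with $c$ primary and $e\mid c$. By Poisson summation, for a constant $c_w$,
$$\sum_{e\mid c,\ (c,n)=1}w\Big(\frac{\N c^3}{X_I}\Big)=1_{(e,n)=1}\frac{c_wX_I^{1/3}}{\N e}\frac{\varphi(n)}{\N n}+O(X^{\eps}).$$
In the main term, the sum over $I$ replaces each $U_i(u)$ by $U_i(u)-YU_i(Yu)$. After multiplication by $u^{1/6}$, this weight has a Mellin transform vanishing at $\frac56$. Thus, by Lemma \ref{lem GRH}(ii), the cubes contribute $\prec X^{1/3}P^{1/2}+P$, which is admissible.

For squarefree $n\neq1$, Poisson summation modulo $9n$ gives
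$$\sum_{\substack{d\equiv1\bmod9\\e^2\mid d}}w\Big(\frac{\N d}{X_I}\Big)\chi_n(d)=\frac{X_I\,g(n)}{\N e^2\,\N n^{1/2}}\sum_{t\neq0}\vartheta(e,t,n)\ov\chi_n(et)\,w_0\Big(\frac{X_I\N t}{\N e^2\,\N n}\Big).$$
Here $w_0$ is a fixed Schwartz function on $[0,\infty)$, and $\vartheta$ is bounded and depends only on its arguments modulo $9$. We truncate the sum at $\N t\leq X^{O(\eta)}P/X$ and expand $\vartheta$ in the characters $\ov\chi_n(\kappa)$, $\kappa\in\mathcal K$. We then write $w_0$ as a Mellin integral over $\Re z=\eta$, truncated at $|\Im z|\leq Y$.

Put $U_{i,z}(u)=U_i(u)u^{z-1/2}$. The sum over $I$ in \eqref{eq difference} now produces the factor $XP^{-1/2}$ and the sequence with weights
$$U_{i,z}(u)-Y^{5/6}U_{i,z}(Yu),$$
which is balanced. Renaming $\kappa et$ as $t$ completes the proof.
\end{proof}

\subsection{Kubota's Dirichlet series}

Let $(n,\ell)$ be $(3,0)$ or $(6,\pm1)$. For $\Psi\in\mathfrak F_n$, $n$-th power free $r\in\mathcal C_n$ and $\Re s>1$, put
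$$\psi_\ell(r,s;\Psi):=\sum_{c\in\mathcal C_n}\Big(\frac c{|c|}\Big)^{\ell}\frac{\Psi(c)g_n(r,c)}{\N c^{s}},\qquad Z_\ell(r,s;\Psi):=\psi_\ell(r,s;\Psi)\sum_{c\in\mathcal C_n}\Big(\frac c{|c|}\Big)^{n\ell}\N c^{\frac n2-1-ns}.$$
These are Fourier coefficients of metaplectic Eisenstein series. We quote their analytic properties, due to Kubota and to Kazhdan and Patterson \cite[\S II.2]{KP}; see also \cite{HBP,Pa}.

\begin{lemma}\label{lem Kubota}
The function $Z_\ell(r,s;\Psi)$ is entire if $n=6$. If $n=3$, it is holomorphic apart from at most simple poles at $s=\frac16,\frac56$. For an absolute constant $C$, it is $\ll\|\Psi\|\N r^2(1+|s|)^C$ in the strip $-1\leq\Re s\leq2$, away from the poles. For $-1\leq\Re s\leq\frac12$,
$$Z_\ell(r,s;\Psi)=\epsilon_r\N r^{\frac12-s}Z_{-\ell}(r,1-s;\Psi^*).$$
Here $|\epsilon_r|=1$, with $\epsilon_r=1$ if $\ell=0$. The function $\Psi^*\in\mathfrak F_n$ depends holomorphically on $s$, depends on $r$ only through its class, and satisfies $\|\Psi^*\|\ll\|\Psi\|(1+|s|)^C$.
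\end{lemma}

The gamma factors and the local factors at the primes dividing $n$ have been absorbed into $\Psi^*$.

\section{Multilinear estimates}

\subsection{A factor of intermediate size}

\begin{proposition}\label{prop II}
Let $a$ be a balanced $O(\eta)$-sequence of length $P=AB$, where $A,B\geq1$ and $B$ is the product of some of the $N_i$. Then, for $1\leq T\leq X$,
$$\Ss(a;T)\prec(PT)^{1/2}\big(A+BT+T^2\big)^{1/2}.$$
\end{proposition}

\begin{proof}
Let $\alpha$ and $\beta$ be the sequences of lengths $A$ and $B$ formed from the two groups of variables. Write $t=t_0l$, where $l$ is the product of the primary primes that divide $t$ exactly once. Since $\sum_{t_0}\N t_0^{-1/2}\prec1$, it suffices to fix $t_0$ and prove the bound with $(PT)^{1/2}$ replaced by $(PT_0)^{1/2}$, where $T_0=T/\N t_0$.

Replace the absolute values by coefficients $\gamma(l)$ of modulus one. By \eqref{eq gauss}, the sum becomes
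$$\sum_m\alpha(m)g(m)\ov\chi_m(t_0)\sum_kc(k)g(k)\ov\chi_k(m),\qquad c(k):=\mu^2(k)\sum_{k=bl}\beta(b)\ov\chi_b(t_0)\gamma(l)\ov{g(l)}.$$
Put $K=BT_0$ and $\Phi(u)=e^{-2\pi u/\sqrt3}$. Enlarge $A$ by a factor $X^{O(\eta)}$, so that $\N m\leq A$ throughout. By Cauchy's inequality it suffices to show that
\begin{equation}\label{eq Q}
Q:=\sum_{x}\Phi\Big(\frac{\N x}A\Big)\Big|\sum_kc(k)g(k)\ov\chi_k(x)\Big|^2\prec K\big(A+K+T^2\big).
\end{equation}

Expand the square, writing the two variables as $k_0k_1$ and $k_0k_2$ with $(k_1,k_2)=1$. Detect $(x,k_0)=1$ by M\"obius inversion and apply Poisson summation modulo $k_1k_2$. By cubic reciprocity, the normalized Gauss sum of $\ov\chi_{k_1}\chi_{k_2}$ is $\ov{g(k_1)}g(k_2)$. All Gauss sums therefore cancel, and with $h_1=(\lambda fk_0)^2$ we obtain
$$Q=\sum_{k_0}\sum_{f\mid k_0}\frac{\mu(f)A}{\N f}\sum_{(k_1,k_2)=1}\frac{c(k_0k_1)\ov{c(k_0k_2)}}{\N(k_1k_2)^{1/2}}\sum_h\chi_{k_1}\ov\chi_{k_2}(hh_1)\,\Phi\Big(\frac{A\,\N h}{\N(fk_1k_2)}\Big).$$
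The frequency $h=0$ occurs only for $k_1=k_2=1$ and contributes $\prec AK$. Call $h\neq0$ \emph{exceptional} if $hh_1t_0^2$ is a cube.

Consider first the other nonzero $h$. We may assume that $\N h\leq H$, where $H\prec K^2\N f/(A\,\N k_0^2)$. Separate the variables in $\Phi$ by a Mellin integral over $\Re z=\eta$, $|\Im z|\leq Y$. Detect $(k_1,k_2)=1$ by a sum over $e\mid(k_1,k_2)$, in which $e$ has weight $\prec1/\N e$. We are left with mean squares of the sums
$$C(h)=\sum_kc(qk)\chi_k(hh_1)\N k^{z-1/2},\qquad q=k_0e.$$
Open the convolution defining $c$, distribute the primes of $q$ between $b$ and $l$, and detect $(b,l)=1$ by a sum over $e'\mid(b,l)$. Again $e'$ has weight $\prec1/\N e'$. The sum over $b$ is $\prec1$ by Lemma \ref{lem GRH}(i), since its character is $\chi_b(hh_1t_0^2)$. Applying Lemma \ref{lem sieve} to the sum over $l$, we find that $\sum_h|C(h)|^2\prec H+H^{1/2}T$. These frequencies therefore contribute
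$$\prec\sum_{\N k_0\prec K}\sum_{f\mid k_0}\frac A{\N f}\big(H+H^{1/2}T\big)\prec K^2+A^{1/2}KT.$$

The exceptional frequencies are $h=h_0y^3$, where $h_0$ is a fixed cubefree element and $y\neq0$. Each arises from three values of $y$. Poisson summation in $y$ gives, uniformly in $R>0$,
$$\sum_{y\neq0,\ (y,k_1k_2)=1}\Phi\Big(\frac{\N y^3}R\Big)=c_1R^{1/3}\frac{\varphi(k_1k_2)}{\N(k_1k_2)}+O(X^{\eta}).$$
The error term contributes $\prec\sum_{k_0}AK/\N k_0\prec AK$ to $Q$. For fixed $k_0$ and $f$, the main term contributes
\begin{equation}\label{eq exceptional}
\ll A^{2/3}\Big|\sum_{(k_1,k_2)=1}c(k_0k_1)\ov{c(k_0k_2)}\,\chi_{k_1}\ov\chi_{k_2}(h_0h_1)\frac{\varphi(k_1k_2)}{\N(k_1k_2)^{7/6}}\Big|.
\end{equation}
For $i=1,2$, open $c(k_0k_i)$ by writing $k_0=b_i'l_i'$ and $k_i=b_il_i$, and fix everything except $b_1$ and $b_2$. The characters attached to $b_1$ and $b_2$ are principal. Once the primes of $b_1'$ and $b_2'$ have been distributed, the sum over the coprime pair $b_1,b_2$ is the sum of a single balanced sequence in $b_1b_2$. By Lemma \ref{lem GRH}(ii) and a trivial summation over $l_1,l_2$, each choice of the $b_i',l_i'$ contributes to \eqref{eq exceptional}
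$$\prec A^{2/3}\prod_{i=1}^2\Big(\frac B{\N b_i'}\Big)^{1/3}\Big(\frac{T_0}{\N l_i'}\Big)^{5/6}\prec(AT)^{2/3}\frac K{\N k_0},$$
where we used $\N b_i'\prec B$. The total is $\prec(AT)^{2/3}K$. Since $A^{1/2}T$ and $(AT)^{2/3}$ are both at most $A+T^2$, this proves \eqref{eq Q}.
\end{proof}

\subsection{A long smooth variable}

\begin{proposition}\label{prop I}
Let $a$ be an $O(\eps)$-sequence of length $P=N_1M$ with $f_1=1$. Then
$$\E(a;X)\ll X^{1-\eta/11}P^{1/2}+X^{1+O(\eta)}\Big(P^{1/3}+P^{1/2}\Big(\frac{M^2}{N_1X}\Big)^{1/200}\Big).$$
\end{proposition}

\begin{proof}
In this proof, $L$-functions are taken without their Euler factor at $\lambda$.

\emph{Step 1: removing the squarefree condition.} The Dirichlet series in $\mathbf s=(s_1,\dots,s_j)$ attached to $a(n)\chi_d(n)$ is $E(\mathbf s)\prod_iL(s_i,\chi_d)^{\pm1}$, where
$$E(\mathbf s)=\sum_{e_1,\dots,e_j}c(e_1,\dots,e_j)\chi_d(e)\prod_i\N e_i^{-s_i},\qquad e=e_1\cdots e_j.$$
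The coefficients are independent of $d$ and are $O(\N e^{\eps})$. The function $E$ is a product of integer powers of the $L(s_i+s_k,\chi_d^2)$ and an Euler product that converges absolutely for $\Re s_i>\frac13$. So $E(\mathbf s)\ll(X(1+|\mathbf s|))^{\eps}$ for $\Re s_i\geq\frac25$.

Inserting the factor $\exp(-\N e/Y)$ into the series for $E$ therefore changes it by $O(Y^{-1/10}(X(1+|\mathbf s|))^{\eps})$ on the lines $\Re s_i=\frac12+\eps$. This changes $\E(a;X)$ by $O(X^{1-\eta/11}P^{1/2})$. Up to altering the $N_i$ by factors $X^{O(\eta)}$, it remains to bound
$$\E':=\sum_{d\in\F}w\Big(\frac{\N d}X\Big)\chi_d(e)\prod_{i=1}^j\sum_nf_i(n)\chi_d(n)U_i\Big(\frac{\N n}{N_i}\Big)$$
for $\N e\leq Y^2$.

\emph{Step 2: reduction to Kubota series.} Apply Mellin inversion in every variable, and \eqref{eq FE} in $s_1$. With $s_0=1-s_1$ and $v=z+s_1-\frac12$, we get
\begin{equation}\label{eq Mellin}
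\E'=\frac1{(2\pi i)^{j+1}}\int\widetilde w(z)X^z\prod_{i=1}^j\widetilde U_i(s_i)N_i^{s_i}\,\Gamma_0(s_1)\,\mathcal Z(s_0,s_2,\dots,s_j,v)\,d\mathbf s\,dz,
\end{equation}
where $\Gamma_0$ is holomorphic and of polynomial growth for $\frac14\leq\Re s_1\leq\frac34$, and
$$\mathcal Z=\sum_{d\equiv1\bmod9}\frac{g(d)\chi_d(e)}{\N d^{v}}L(s_0,\ov\chi_d)\prod_{i\geq2}L(s_i,\chi_d)^{\pm1}.$$
We have included $d=1$, which contributes nothing to \eqref{eq Mellin} because $w(1/X)=0$. When all real parts exceed $1$,
$$\mathcal Z=\frac19\sum_{\kappa\in\mathcal K}\sum_{\nu,m_2,\dots,m_j}\frac1{\N\nu^{s_0}}\prod_{i\geq2}\frac{f_i(m_i)}{\N m_i^{s_i}}\sum_d\frac{g(d)\ov\chi_d(\kappa r)}{\N d^v},\qquad r=\nu(em)^2,\quad m=\prod_im_i.$$

Fix $\kappa$, and let $\psi(\cdot,v)$ and $Z(\cdot,v)$ be the cubic series of Lemma \ref{lem Kubota} with $\Psi(c)=\ov\chi_c(\kappa)$. For $p\nmid r'$ and $i=0,1,2$, put $\psi^{(i)}=\psi(r'p^i,v)$, and let $F^{(i)}$ be its subseries over $p\nmid c$. By \eqref{eq twisted} and \eqref{eq local},
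$$\psi^{(0)}=F^{(0)}+\frac{g(\kappa r',p)}{\N p^{v}}F^{(1)},\qquad\psi^{(1)}=F^{(1)}+\frac{\ov{g(\kappa r',p)}}{\N p^{2v-1/2}}F^{(0)},\qquad\psi^{(2)}=\big(1-\N p^{\frac12-3v}\big)F^{(2)}.$$
These relations remain true when coprimality to other primes is imposed. Let $[r]=r_1r_2^2$ be the cubefree part of $r$, with $r_1r_2$ squarefree, and let $r_3$ be the product of the other primes dividing $r$. Solving the relations one prime at a time gives (cf.\ \cite{HBP})
\begin{equation}\label{eq Hecke}
\sum_d\frac{g(d)\ov\chi_d(\kappa r)}{\N d^v}=\sum_{f\mid r^\infty}\sum_{u\mid r_1}\sum_{u'\mid r_3}\frac{\vartheta(\kappa,u,u')\,\chi_u([r]/u)\,\ov\chi_{u'}([r])}{\N f^{3v-1/2}\,\N u^{2v-1/2}\,\N u'^{\,v}}\;\psi\Big(\frac{[r]u'}u,v\Big),
\end{equation}
with $|\vartheta|=1$.

Fix $f,u,u'$, put $q=efuu'$, and fix the parts of $\nu$ and of the $m_i$ composed of primes dividing $q$. After multiplication by $\sum_c\N c^{1/2-3v}$, the remaining sum has the form
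$$\mathcal Y=\sum_{(\nu m,q)=1}\frac{\xi(\nu m^2)}{\N\nu^{s_0}}\prod_{i\geq2}\frac{f_i(m_i)}{\N m_i^{s_i}}\;Z\big(\rho[\nu m^2],v\big),$$
where $\xi=\chi_u\ov\chi_{u'}$ and $\rho$ is a cubefree divisor of $q^2$.

\emph{Step 3: continuation of $\mathcal Y$.} Let $i$ run over $0,2,\dots,j$. Put $s_0'=s_0+v-\frac12$ and $s_i'=s_i+2v-1$ for $i\geq2$, and let
$$\Pi=(v-\tfrac16)(v-\tfrac56)\prod_i(s_i-1)(s_i'-1).$$
Inside the region $-1<\Re v<3$, $\Re s_i<10$, consider the tubes
$$\mathcal T_0=\{\Re s_i>9\},\quad\mathcal T_1=\{\Re v>1+\eta,\ \Re s_i>\tfrac12+\eta\},\quad\mathcal T_2=\{\Re v<-\eta,\ \Re s_i'>\tfrac12+\eta\}.$$
We claim that $\Pi\mathcal Y$ is holomorphic on all three. Up to a polynomial in the imaginary parts, it is $O(\N q^{\eta})$ on $\mathcal T_1$ and $O(\N q^4)$ on $\mathcal T_0$ and $\mathcal T_2$.

On $\mathcal T_0$ this follows from Lemma \ref{lem Kubota} by absolute convergence.

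On $\mathcal T_1$, expand $Z$ and sum over $\nu$ and the $m_i$ with the modulus $c$ of the Gauss sum fixed. The parts of these variables composed of primes dividing $c$ contribute a factor $\ll\N c^{\eps}\prod_{p^k\|c}\N p^{(k-1)/2}$. By \eqref{eq twisted}, the parts prime to $c$ give $L(s_0,\chi)\prod_{i\geq2}L(s_i,\chi^2)^{\pm1}$, where $\chi(n)=\xi(n)\ov\chi_c(n)$, with the Euler factors at $qc$ removed. The claim follows from GRH, because the resulting sum over $c$ converges.

On $\mathcal T_2$, first apply the functional equation of Lemma \ref{lem Kubota}, and expand the dependence on the class in characters modulo $9$. This gives the same kind of sum at $1-v$, with the extra factor $\N(\rho[\nu m^2])^{1/2-v}$. In the Euler factor at $p$, the terms with $\nu m=p$ are those of the $L$-functions at the points $s_i'$. Since $[\nu m^2]$ divides $\nu m^2$, the terms with $p^2\mid\nu m$ add up to $O(\N p^{-1-2\eta})$. The argument used on $\mathcal T_1$ now proves the claim.

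The union of the three tubes is connected. By Bochner's theorem \cite[Theorem 2.5.10]{Ho}, a holomorphic function on a connected open tube extends to its convex hull. The extension takes no new values, so bounds are preserved. We apply this to
$$\N q^{-\eta-10(s_0-1/2)}\,\Pi\mathcal Y\,(v+2)^{-C'}\prod_i(s_i+1)^{-C'},$$
which is $O(1)$ on the union if $C'$ is large.

Up to $O(\eta)$ in the real parts, $\mathcal T_1$ contains the point $(\frac12,\frac12,\dots,\frac12,1)$ and $\mathcal T_2$ contains $(1,\frac32,\dots,\frac32,0)$. Hence the hull contains points with
\begin{equation}\label{eq point}
\Re s_0=\tfrac12+\tfrac1{200}+O(\eta),\qquad\Re s_i=\tfrac12+\tfrac1{100}+O(\eta)\quad(i\geq2),\qquad\Re v=1-\tfrac1{100}+O(\eta).
\end{equation}
It also contains the points obtained from these by increasing $\Re v$ up to $2$. At all of them, $\Pi\mathcal Y\ll\N q^{1/10}$, up to a polynomial in the imaginary parts.

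\emph{Step 4: conclusion.} We sum this bound over $f,u,u'$ and over the fixed parts of $\nu$ and the $m_i$. The sums over $f$ and $u$ converge because of the denominators in \eqref{eq Hecke}. If $p\mid u'$ and $p\nmid e$, then $p^2\mid\nu m$. This gives an extra factor $O(1/\N p)$, so the sum over $u'$ converges as well. Thus $\Pi\mathcal Z$ continues to the points just described, where it is $\ll\N e$ up to a polynomial in the imaginary parts.

At these points, every factor of $\Pi$ is bounded away from zero except $s_0'-1=z-1$. Take the contours of $\mathbf s$ in \eqref{eq Mellin} as in \eqref{eq point}, and move $z$ from $\Re z=2$ to $\Re z=1-\frac1{200}+O(\eta)$. We obtain
$$\E'=RX+O\Big(X^{1+O(\eta)}P^{1/2}\Big(\frac{M^2}{N_1X}\Big)^{1/200}\Big),$$
where $RX$ comes from the residue at $z=1$.

To bound $R$, repeat this contour shift with $w(\N d/X')$ in place of $w(\N d/X)$, and let $X'\to\infty$ with everything else fixed. This shows that $R=\lim\E'/X'$. By \eqref{eq average}, only the terms for which $en_1\cdots n_j$ is a cube contribute to the limit. Hence $R\prec P^{1/3}$.
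\end{proof}

\subsection{A long M\"obius variable}

Here we use Lemma \ref{lem Kubota} with $n=6$. Let $\mathcal M(r,s)$ be the maximum of $|\psi_1(r,s;\Psi)|$ over $\|\Psi\|\leq1$.

\begin{lemma}\label{lem mean square}
Let $q\in\mathcal C_6$ be sixth power free, let $1\leq K,\N q\leq X^{O(1)}$ and let $\Re s=\frac12+\eta$. Then
$$\sum_{\N k\leq K,\ (k,2q)=1}\mu^2(k)\mathcal M(k^4q,s)^2\prec K^2\N q^{1/2}(1+|s|)^{O(1)}.$$
\end{lemma}

\begin{proof}
The series by which $Z_1$ differs from $\psi_1$ is an absolutely convergent Euler product on this line. It therefore suffices to bound $Z_1$, with $\Psi$ in a fixed basis of $\mathfrak F_6$. Write $\|\cdot\|_2$ for the $\ell^2$-norm in $k$, and put $r=k^4q$.

Consider the terms of the Dirichlet series $Z_{\pm1}(r,\frac12;\Psi)$ whose index has norm in $[D,2D)$, multiplied by any bounded function of that norm. We claim that their sum $S_D$ satisfies
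\begin{equation}\label{eq block}
\|S_D\|_2\prec D^{\eta}\big(D+D^{1/2}K\big)^{1/2}.
\end{equation}
An index has the form $c_0c_1e^6$. Here $c_0$ is squarefree and prime to $r$, and $c_1=\prod_{p\mid u}p^{v_p(r)+1}$ for a squarefree divisor $u$ of $r$. The factors $c_1$ and $e$ carry weights of size at most $\N u^{-1/2}$ and $\N e^{-1}$. For fixed $u$ and $e$, the sum over $c_0$ depends on $k$ only through $\ov\varpi_{c_0}(k^4)=\ov\chi_k(c_0)$. So \eqref{eq block} follows from Cauchy's inequality in $u$ and the dual form of Lemma \ref{lem sieve}.

We now use Ramachandra's reflection method \cite{Ra}. Put $D_0=K^2\N q^{1/2}$, so that $\N r\leq D_0^2$. The Dirichlet series for $Z_1(r,s;\Psi)$, with each term of index $c$ damped by $e^{-\N c/D_0}$, equals
$$Z_1(r,s;\Psi)+\frac1{2\pi i}\int_{(-3/4)}Z_1(r,s+z;\Psi)\Gamma(z)D_0^z\,dz.$$
By \eqref{eq block}, the damped series has norm $\prec D_0^{1/2}$.

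In the integral, apply the functional equation and split the dual series into dyadic blocks. For the blocks with $D\leq D_0$, move the contour to $\Re z=-\eta$. These have total norm $\prec D_0^{1/2}(1+|s|)^C$. A block with $D>D_0$ has norm $\prec D_0^{3/4}D^{-1/4+2\eta}(1+|s|)^C$, and summing over $D$ completes the proof.
\end{proof}

\begin{proposition}\label{prop mu}
Let $a$ be an $O(\eta)$-sequence with $j=2$, $f_1=\mu$ and $N_2\geq1$. Then, for $1\leq T\leq X$,
$$\Ss(a;T)\prec(PT)^{1/2}N_2T.$$
\end{proposition}

\begin{proof}
Use \eqref{eq gauss} and combine $n_2$ and $t$ into $h=n_2t$. By Mellin inversion, it suffices to show that
$$F(h,s):=\sum_{m\in\mathcal C_6}\mu(m)g(m)\ov\chi_m(h)\N m^{-s}$$
is holomorphic and of polynomial growth for $\Re s\geq\frac12+\eta$, and that on the line $\Re s=\frac12+\eta$,
\begin{equation}\label{eq F}
\sum_{0<\N h\leq H}|F(h,s)|\prec H^{3/2}(1+|s|)^{O(1)},\qquad H=X^{O(\eta)}N_2T.
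\end{equation}

Let $h^*\in\mathcal C_6$ be the part of $h$ prime to $6$, and let $r$ be the sixth power free part of $h^{*4}$. We have $\chi_m=\varpi_m^4$, and $m\mapsto\chi_m(h/h^*)$ lies in $\mathfrak F_6$. So Lemma \ref{lem mobius} shows that $F(h,s)$ is the subseries over $(c,h^*)=1$ of $\psi_1(r,s;\Psi)$, for some $\Psi$ with $\|\Psi\|\leq1$.

For a squarefree divisor $u$ of $h^*$, let $r_u$ be obtained from $r$ by changing the exponent $i\in\{0,2,4\}$ of each $p\mid u$ to $4-i$. Let $p\mid h^*$ with $p^i\|r$, and denote the subseries over $p\nmid c$ by $\psi_1^{(p)}$. Then \eqref{eq twisted} and sextic reciprocity give
$$\psi_1(r,s;\Psi)=\psi_1^{(p)}(r,s;\Psi)+\vartheta\,\N p^{\frac i2-(i+1)s}\,\psi_1^{(p)}(r_p,s;\Psi'),$$
where $|\vartheta|=1$ and $\|\Psi'\|=\|\Psi\|$. The same relation holds for every $r_u$, and when coprimality to other primes is imposed.

For $\Re s\geq\frac12$, the coefficient of the last term has modulus at most $\N p^{-1/2}$. We may therefore solve for $\psi_1^{(p)}$ by iteration. Doing so for each $p\mid h^*$ proves the asserted continuation, and gives
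$$F(h,s)\prec\sum_{u\mid h^*}\mu^2(u)\N u^{-1/2}\mathcal M(r_u,s).$$

Write $h=h_0k$, where $k$ is the product of the primes dividing $h^*$ exactly once. Put $u_1=(u,k)$. Then $r_u=(k/u_1)^4q$, where $q$ is determined by $h_0$ and $u/u_1$, and $\N q\leq\N h_0^2$. By Cauchy's inequality and Lemma \ref{lem mean square}, the left side of \eqref{eq F} is
$$\prec(1+|s|)^{O(1)}\sum_{\N h_0\leq H}\sum_{u_1}\Big(\frac H{\N(h_0u_1)}\Big)^{3/2}\N h_0^{1/2},$$
which proves \eqref{eq F}.
\end{proof}

\section{The prime sum and the $1$-level density}

\subsection{Comparison with the M\"obius function}

Call a number \emph{large} if it exceeds $P^{1/7}$, and \emph{small} otherwise.

\begin{lemma}\label{lem four}
Let $P$ be sufficiently large, and let $N_1,\dots,N_j\geq1$ satisfy $N_1\cdots N_j\asymp P$. Suppose that every $N_i$ is less than $P^{3/7}$, and that no subproduct lies in $[P^{2/7},P^{3/7}]$. Then exactly four of the $N_i$ are large, and the product $S$ of the small ones is $O(P^{1/21})$.
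\end{lemma}

\begin{proof}
Every $N_i$ is less than $P^{2/7}$. Multiplication by a small number cannot jump over the interval $[P^{2/7},P^{3/7}]$. Hence $S<P^{2/7}$, and $N_iS<P^{2/7}$ for every large $N_i$. If at most three of the $N_i$ were large, the total product would be less than $P^{6/7}$.

The product of two large numbers exceeds $P^{2/7}$, and therefore exceeds $P^{3/7}$. If five of the $N_i$ were large, their product would exceed $P^{15/14}$. So exactly four are large. Multiplying the four inequalities $N_iS<P^{2/7}$ gives $PS^3\ll P^{8/7}$.
\end{proof}

\begin{proposition}\label{prop primes}
Let $\sigma<\frac75$. There is $\delta>0$ with the following property. If $X^{1/2}\leq P\leq X^{\sigma}$, and $V$ is supported in $[\frac12,2]$ with $V^{(k)}\ll_k1$ for all $k\geq0$, then
$$\sum_{d\in\F}w\Big(\frac{\N d}X\Big)\sum_p\chi_d(p)V\Big(\frac{\N p}P\Big)\log\N p\ll X^{1-\delta}P^{1/2}.$$
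\end{proposition}

\begin{proof}
We work in the ring of functions on odd squarefree $n$ with $\N n\leq2P$. Products in this ring are Dirichlet convolutions, and $1$ is the identity. Let $\zeta$ be the constant function with value one, so that $\zeta^{-1}=\mu$. Let $\partial$ be the derivation given by multiplication by $\log\N n$. The von Mangoldt function is $\Lambda=\zeta^{-1}\partial\zeta$.

Take a smooth partition of unity $\sum_NV_0(u/N)=1$ for $u\geq1$, where $N$ runs over $1,2,4,\dots$ and $V_0$ is supported in $[\frac12,2]$. Write $\zeta=\zeta_0+\zeta_1$, where $\zeta_0$ consists of the pieces with $N$ small. Put $\mu_0(n)=\mu(n)\zeta_0(n)$.

Both $\zeta_1$ and $1-\mu_0\zeta_0$ vanish for $\N n\leq\frac12P^{1/7}$, so their eighth powers are zero. Hence
\begin{equation}\label{eq inverse}
\zeta_0^{-1}=\mu_0\sum_{i=0}^7(1-\mu_0\zeta_0)^i.
\end{equation}
With $G=\zeta_1\zeta_0^{-1}$ we have $\zeta=\zeta_0(1+G)$. It follows that
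\begin{equation}\label{eq identities}
\Lambda=\zeta_0^{-1}\partial\zeta_0+\sum_{k=1}^7\frac{(-1)^{k-1}}k\partial(G^k),\qquad\zeta_0\mu=\sum_{k=0}^7(-1)^kG^k.
\end{equation}

Choose $\eta$ small in terms of $\sigma$. Call a function $b$ \emph{negligible} if
$$\E\big(b(n)V(\N n/P);X\big)\ll X^{1-\eta/12}P^{1/2}L^{O(1)}$$
for every $V$ as in the statement. If $b$ is negligible, then so is $\partial b$.

Consider a product of boundedly many dyadic pieces of $\zeta$, $\partial\zeta$ and $\mu$, with sizes $N_i$. We may assume that $\prod_iN_i\asymp P$. Mellin inversion of $V$, truncated at height $X^{\eps}$, reduces it to $O(\eps)$-sequences. Note that $P^{5/7}\leq X^{5\sigma/7}$, and that $T\prec P^{2/7}$ in Lemma \ref{lem Poisson}. The product is negligible in each of the following cases.
\begin{enumerate}
\item[(a)] Some subproduct $B$ of the $N_i$ lies in $[P^{2/7},P^{3/7}]$. Then $A+BT+T^2\prec P^{5/7}$. By Proposition \ref{prop II}, the second term in Lemma \ref{lem Poisson} is $\prec XP^{1/2}(P^{5/7}/X)^{1/2}$.
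\item[(b)] Some piece of $\zeta$ has size $N_1\geq P^{3/7}$. Then $M^2/N_1\ll P^{5/7}$, and Proposition \ref{prop I} applies.
\item[(c)] The product consists of a piece of $\mu$ and a piece of $\zeta$ of size $N_2\leq P^{1/20}$. Then $N_2T\prec P^{5/14}$, so Proposition \ref{prop mu} gives the same bound as in (a).
\end{enumerate}

By \eqref{eq inverse}, $G^k$ is a sum of $L^{O(1)}$ products, each having exactly $k$ large pieces. All of these large pieces are pieces of $\zeta$. Lemma \ref{lem four}, with (a) and (b), shows that $G^k$ is negligible for $k\neq4$. For the same reason $\zeta_0^{-1}\partial\zeta_0$ is negligible.

It remains to treat $G^4$. Write $\zeta_0=\zeta_2+\zeta_3$, where $\zeta_2$ consists of the pieces with $N\leq P^{1/20}$. The function $\zeta_2\mu$ is negligible by (c). Moreover,
$$\zeta_3\mu=\sum_{k=0}^7(-1)^k\zeta_3\zeta_0^{-1}G^k.$$
Every product arising on the right has a small piece of size greater than $P^{1/20}$. By Lemma \ref{lem four} it falls under (a) or (b), even when $k=4$. Thus $\zeta_0\mu$ is negligible.

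The second identity in \eqref{eq identities} now shows that $G^4$ is negligible, and the first shows that $\Lambda$ is negligible. We may take $\delta=\eta/13$.
\end{proof}

\subsection{Lower order terms and non-vanishing}

\begin{theorem}\label{thm precise}
Assume GRH and suppose that $\operatorname{supp}\widehat\phi\subset(-\frac75,\frac75)$. Then there is $\delta>0$ such that
\begin{align*}
\D(\phi;X)={}&\widehat\phi(0)+\frac{\widehat\phi(0)}L\Big(\log\frac3{4\pi^2}+\frac{\widetilde w'(1)}{\widetilde w(1)}\Big)+\frac2L\int_{\mathbb R}\phi(u)\Re\frac{\Gamma'}{\Gamma}\Big(\frac12+\frac{2\pi iu}L\Big)du\\
&-\frac2L\sum_{k\geq1}\frac{\log3}{3^{k/2}}\widehat\phi\Big(\frac{k\log3}L\Big)-\frac2L\sum_p\sum_{k\geq1}\frac{\log\N p}{\N p^{3k/2}}\Big(1+\frac1{\N p}\Big)^{-1}\widehat\phi\Big(\frac{3k\log\N p}L\Big)+O(X^{-\delta}).
\end{align*}
\end{theorem}

\begin{proof}
Average Lemma \ref{lem explicit} over $d$. The first line comes from \eqref{eq average} with $n=1$, applied to the weights $w(u)$ and $w(u)\log u$. The prime $\lambda$ gives the first sum in the second line, because $\chi_d(\lambda)=1$. By \eqref{eq average}, the powers $p^k$ with $k\geq2$ give the second sum, with an error $O(X^{-1/2+\eps})$.

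Split the terms with $k=1$ into smooth dyadic ranges $\N p\asymp P$. The ranges with $P<X^{1/2}$ contribute $O(X^{-1/4+\eps})$ by \eqref{eq average}. Each of the others contributes $O(X^{-\delta})$ by Proposition \ref{prop primes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The integral and both sums in Theorem \ref{thm precise} are bounded as $X\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor nonvanishing}]
Let $\eps_0>0$. By smoothing a Fej\'er kernel, we find an even Schwartz function $\phi\geq0$ with $\phi(0)=1$, $\operatorname{supp}\widehat\phi\subset(-\frac75,\frac75)$ and $\widehat\phi(0)\leq\frac57+\eps_0$. Since the $\gamma_d$ are real, Theorem \ref{thm main} gives
$$\sum_{\substack{d\in\F\\L(1/2,\chi_d)\neq0}}w\Big(\frac{\N d}X\Big)\geq\big(1-\D(\phi;X)\big)W(X)\geq\Big(\frac27-\eps_0+o(1)\Big)W(X).$$
By \eqref{eq average}, $W(X)\sim c_0\widetilde w(1)X$ and $\#\{d\in\F:\N d\leq X\}\sim c_0X$. Let $w$ increase to the indicator function of $(0,1)$, and let $\eps_0\to0$.
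\end{proof}

\begin{thebibliography}{DDDS}

\bibitem[Bo]{Bo} E. Bombieri, \emph{The asymptotic sieve}, Rend. Accad. Naz. XL (5) \textbf{1/2} (1975/76), 243--269.

\bibitem[Ce]{Ce} M. \v Cech, \emph{The Ratios conjecture for real Dirichlet characters and multiple Dirichlet series}, Trans. Amer. Math. Soc. \textbf{377} (2024), 3487--3528.

\bibitem[DDDS]{DDDS} C. David, A. de Faveri, A. Dunn and J. Stucky, \emph{Non-vanishing for cubic Hecke $L$-functions}, arXiv:2410.03048.

\bibitem[DG]{DG} C. David and A. M. G\"ulo\u{g}lu, \emph{One-level density and non-vanishing for cubic $L$-functions over the Eisenstein field}, Int. Math. Res. Not. (2022), no. 23.

\bibitem[DGH]{DGH} A. Diaconu, D. Goldfeld and J. Hoffstein, \emph{Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. \textbf{139} (2003), 297--360.

\bibitem[DIPP]{DIPP} A. Diaconu, B. Ion, V. Pa\c{s}ol and A. A. Popa, \emph{On the second moment and non-vanishing of central values of Hecke $L$-functions of $r$-th order characters}, arXiv:2607.27131.

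\bibitem[DR]{DR} A. Dunn and M. Radziwi\l\l, \emph{Bias in cubic Gauss sums: Patterson's conjecture}, Ann. of Math. (2) \textbf{200} (2024), 967--1057.

\bibitem[ERH]{ERH} \emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, arXiv:2612.21460.

\bibitem[FPS]{FPS} D. Fiorilli, J. Parks and A. S\"odergren, \emph{Low-lying zeros of quadratic Dirichlet $L$-functions: lower order terms for extended support}, Compos. Math. \textbf{153} (2017), 1196--1216.

\bibitem[HB1]{HB1} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. \textbf{34} (1982), 1365--1377.

\bibitem[HB2]{HB2} D. R. Heath-Brown, \emph{Kummer's conjecture for cubic Gauss sums}, Israel J. Math. \textbf{120} (2000), 97--124.

\bibitem[HBP]{HBP} D. R. Heath-Brown and S. J. Patterson, \emph{The distribution of Kummer sums at prime arguments}, J. Reine Angew. Math. \textbf{310} (1979), 111--130.

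\bibitem[Ho]{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem[IR]{IR} K. Ireland and M. Rosen, \emph{A classical introduction to modern number theory}, 2nd ed., Springer, 1990.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[KS]{KS} N. M. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[KP]{KP} D. A. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES \textbf{59} (1984), 35--142.

\bibitem[OAI]{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem[OS]{OS} A. E. \"Ozl\"uk and C. Snyder, \emph{On the distribution of the nontrivial zeros of quadratic $L$-functions close to the real axis}, Acta Arith. \textbf{91} (1999), 209--228.

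\bibitem[Pa]{Pa} S. J. Patterson, \emph{The distribution of general Gauss sums and similar arithmetic functions at prime arguments}, Proc. London Math. Soc. (3) \textbf{54} (1987), 193--215.

\bibitem[Ra]{Ra} K. Ramachandra, \emph{A simple proof of the mean fourth power estimate for $\zeta(\frac12+it)$ and $L(\frac12+it,\chi)$}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{1} (1974), 81--97.

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
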